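# A short proof of the continuum limit of Nash bargaining solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren showed that, as the number of players grows, Nash bargaining solutions for dividing a continuous resource converge to the minimizer of relative entropy plus quadratic transport cost. We give a short elementary proof. The first-order condition of the finite problem supplies a price, which bounds the optimality gap in terms of the average diameter of the players' cells. A second difference shows that this average tends to zero. The proof needs no regularity theory and no recovery sequence. It holds under weaker hypotheses and gives convergence in total variation with an explicit bound.

## 1. The theorem

Let $X,Y\subset\mathbb R^n$ be compact, and let $\mu\in P(X)$ and $\nu\in P(Y)$ be probability measures. Put $c(x,y)=|x-y|^2/2$.

Players at $p_1,\dots,p_N\in X$ divide the resource $\nu$. An *allocation* is a decomposition $\nu=\nu_1+\dots+\nu_N$ into nonnegative measures. It gives player $i$ the utility
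$$
U_i=\int s_i\,d\nu_i,\qquad s_i(y)=e^{-c(p_i,y)}.
$$
A *Nash allocation* maximizes $\prod_iU_i$. One exists by weak compactness, and comparison with the equal split shows that all its $U_i$ are positive.

For each $N$, choose the points $p_i$ (they may depend on $N$) and any Nash allocation, and set
$$
\mu_N=\frac1N\sum_i\delta_{p_i},\qquad \beta_N=\frac1N\sum_i\frac{\nu_i}{\nu_i(Y)}.
$$

The continuum problem is to minimize
$$
J(\beta)=H(\beta|\nu)+T(\mu,\beta)\qquad\text{over }\beta\in P(Y).
$$
Here $H(\beta|\nu)=\int\log\frac{d\beta}{d\nu}\,d\beta$, with value $+\infty$ unless $\beta\ll\nu$, and $T(\mu,\beta)$ is the minimum of $\int c\,d\pi$ over couplings $\pi$ of $\mu$ and $\beta$. In Warren's notation [14], $T=W^2$ and $J=-\hat F$.

Suppose that $\mu$ has a Lebesgue density $f$, extended by zero to $\mathbb R^n$. Define
$$
D=\operatorname{diam}(X\cup Y),\qquad r_N=W_1(\mu_N,\mu),\qquad \omega(h)=\max_{1\le k\le n}\|f(\cdot+he_k)-f\|_{L^1(\mathbb R^n)},
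$$
where $W_1$ is the 1-Wasserstein distance and $e_1,\dots,e_n$ is the standard basis. For measures, $\|\cdot\|$ denotes the total variation norm.

**Theorem 1.** *Let $\mu$ be absolutely continuous, let $\nu$ be arbitrary, and suppose that $\mu_N\to\mu$ weakly. Then $J$ has a unique minimizer $\hat\beta$, and*
$$
J(\beta_N)\to J(\hat\beta),\qquad \|\beta_N-\hat\beta\|\to0 .
$$
*More precisely, $0\le J(\beta_N)-J(\hat\beta)\le\varepsilon_N$ and $\|\beta_N-\hat\beta\|\le\sqrt{8\varepsilon_N}$, where*
$$
\varepsilon_N=2Dr_N+nD^2\inf_{h>0}\Big(\frac{4r_N}{h}+\omega(h)\Big)\longrightarrow0 .
$$

### Previous work

The convergences $J(\beta_N)\to J(\hat\beta)$ and $\beta_N\to\hat\beta$ are Warren's main theorem [14, Theorems 1.1 and 3.1]. He assumes that the players are distinct, that $X$ and $Y$ are bounded convex regions, and that both $\mu$ and $\nu$ have densities bounded away from zero. Taking closures puts this in our setting.

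His proof, the only one I know, follows the Γ-convergence argument of Benamou, Carlier, Mérigot and Oudet [1]. It has four ingredients:

1. $L^\infty$ and Hölder estimates for the density of $\hat\beta$.
2. A recovery sequence of competing finite allocations, built with Brenier's theorem.
3. Compactness and Kantorovich duality, to identify limits of the Nash allocations.
4. Two applications of Caffarelli's regularity theorem [3], to show that the cells of both sequences shrink uniformly.

### What is new

The proof below replaces these ingredients by two estimates at fixed $N$. Inequality (3) compares $\beta_N$ directly with every competitor, so nothing about $\hat\beta$ is needed beyond its existence. Inequality (6) shows that the cells are small *on average*, which is enough. We neither need nor prove that they shrink uniformly.

As by-products, the convexity assumptions, the lower density bounds and all assumptions on $\nu$ disappear, and we obtain an explicit bound in total variation. Section 3 deduces the convergence of plans and potentials that is also asserted in [14].

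Several ideas are borrowed. The price in Step 1 is the equilibrium price of Eisenberg and Gale [7]; see Weller [15] and Gao and Kroer [8] for a continuum of goods. The same first variation appears in [14], following Schumacher [10], where it is used to obtain cyclical monotonicity. Step 2 is a form of the known duality between the Eisenberg–Gale program and Shmyrev's entropy program [11], explained by Cole et al. [5]. Bounds related to (6) were proved by Carlier, Delalande and Mérigot [4] using covering numbers. None of these results is assumed.

## 2. Proof of Theorem 1

Translate so that $0\in Y$. Then $|y|\le D$ on $Y$, and $c$ is $D$-Lipschitz in each variable on $X\times Y$. We use four textbook facts; for those on transport see [9, 13].

* **(a)** $J$ is weakly lower semicontinuous on the weakly compact set $P(Y)$. So it has a minimizer $\hat\beta$, and $J(\hat\beta)\le J(\nu)<\infty$.
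* **(b)** $r_N\to0$, since $W_1$ metrizes weak convergence on $X$. Also $\omega(h)\to0$ as $h\to0$, since translation is continuous in $L^1$. Letting first $N\to\infty$ and then $h\to0$ gives $\varepsilon_N\to0$.
* **(c)** $|\int g\,d\mu_N-\int g\,d\mu|\le\operatorname{Lip}(g)\,r_N$. By gluing couplings, $|T(\mu_N,\beta)-T(\mu,\beta)|\le Dr_N$ for all $\beta\in P(Y)$.
* **(d)** Pinsker's inequality: $\|\beta-\gamma\|^2\le2H(\beta|\gamma)$ for probability measures $\beta,\gamma$ (see [12]).

Fix $N$.

### Step 1. Prices

Define a price on $Y$ and a cell for each player by
$$
\rho=\max_i\frac{s_i}{NU_i},\qquad E_i=\Big\{y\in Y:\rho(y)=\frac{s_i(y)}{NU_i}\Big\}.
$$
Then $\nu_i$ is concentrated on $E_i$. Otherwise, for some $j$, the set $B=\{s_j/U_j>s_i/U_i\}$ would have $\nu_i(B)>0$. Handing $t\,\nu_i|_B$ from player $i$ to player $j$ would change $\sum_k\log U_k$, at $t=0$, at the rate
$$
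\int_B\Big(\frac{s_j}{U_j}-\frac{s_i}{U_i}\Big)d\nu_i>0,
$$
contradicting maximality.

It follows that
$$
\int\rho\,d\nu_i=\frac1N\quad\text{for every }i, \tag{1}
$$
so $\gamma=\rho\nu$ is a probability measure. Taking logarithms in the definition of $\rho$ shows that $\log\rho$ is $D$-Lipschitz and that
$$
c(p_i,y)+\log\rho(y)\ge-\log(NU_i)\quad\text{on }Y,\quad\text{with equality on }E_i. \tag{2}
$$

### Step 2. Comparison with an arbitrary measure

Put $V=\frac1N\sum_i\log(NU_i)$. Integrating (2) against any coupling of $\mu_N$ and $\beta\in P(Y)$ gives
$$
T(\mu_N,\beta)+\int\log\rho\,d\beta\ge-V .
$$
Equality holds for $\beta=\beta_N$, as the coupling $\frac1N\sum_i\delta_{p_i}\otimes\nu_i/\nu_i(Y)$ shows. Since $H(\beta|\nu)=H(\beta|\gamma)+\int\log\rho\,d\beta$, fact (c) now gives
$$
J(\beta)\ge H(\beta|\gamma)-V-Dr_N,\qquad J(\beta_N)\le H(\beta_N|\gamma)-V+Dr_N .
$$
Subtracting, we obtain for every $\beta$ with $J(\beta)<\infty$
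$$
J(\beta_N)-J(\beta)+H(\beta|\gamma)\le H(\beta_N|\gamma)+2Dr_N. \tag{3}
$$

### Step 3. The error is controlled by the average cell diameter

By (1), the number $b_i=1/(N\nu_i(Y))$ is the mean of $\rho$ with respect to $\nu_i$, so $b_i\le\max_{E_i}\rho$. Hence $\log(b_i/\rho)\le D\operatorname{diam}E_i$ on $E_i$.

The density $d\beta_N/d\nu=\sum_ib_i\,d\nu_i/d\nu$ is at $\nu$-almost every point a convex combination of the $b_i$. Convexity of $t\mapsto t\log(t/\rho)$ therefore gives
$$
H(\beta_N|\gamma)\le\sum_i\int b_i\log\frac{b_i}{\rho}\,d\nu_i\le\frac DN\sum_i\operatorname{diam}E_i. \tag{4}
$$

### Step 4. The average cell diameter is small

For $x\in\mathbb R^n$ let
$$
\varphi(x)=\max_{y\in Y}\Big(x\cdot y-\tfrac12|y|^2-\log\rho(y)\Big). \tag{5}
$$
This function is convex and $D$-Lipschitz. By (2), every $y\in E_i$ attains the maximum when $x=p_i$. Thus
$$
\varphi(p_i+z)\ge\varphi(p_i)+z\cdot y\qquad(y\in E_i,\ z\in\mathbb R^n).
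$$

Fix $h>0$ and a standard basis vector $e$, and put $q(x)=(\varphi(x+he)-\varphi(x))/h$. Then $|q|\le D$ and $\operatorname{Lip}(q)\le2D/h$. Taking $z=\pm he$ gives
$$
q(p_i-he)\le y\cdot e\le q(p_i)\qquad(y\in E_i).
$$
So the average width of the cells in direction $e$ is at most
$$
\begin{aligned}
\int\big(q(x)-q(x-he)\big)\,d\mu_N(x)
&\le\frac{4Dr_N}h+\int\big(q(x)-q(x-he)\big)f(x)\,dx\\
&=\frac{4Dr_N}h+\int q(x)\big(f(x)-f(x+he)\big)\,dx\\
&\le\frac{4Dr_N}h+D\,\omega(h),
\end{aligned}
$$
by (c) and a change of variable. The diameter of a set is at most the sum of its $n$ coordinate widths. Hence
$$
\frac1N\sum_i\operatorname{diam}E_i\le nD\Big(\frac{4r_N}h+\omega(h)\Big)\qquad\text{for all }h>0. \tag{6}
$$

### Conclusion

By (4) and (6), the right side of (3) is at most $\varepsilon_N$. Take $\beta=\hat\beta$ in (3). Both $J(\beta_N)-J(\hat\beta)$ and $H(\hat\beta|\gamma)$ are nonnegative, so each of
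$$
J(\beta_N)-J(\hat\beta),\qquad H(\hat\beta|\gamma),\qquad H(\beta_N|\gamma)
$$
lies in $[0,\varepsilon_N]$. By Pinsker's inequality,
$$
\|\beta_N-\hat\beta\|\le\|\beta_N-\gamma\|+\|\gamma-\hat\beta\|\le2\sqrt{2\varepsilon_N}. \tag{7}
$$
Every minimizer is thus the limit of the same sequence $\beta_N$, so the minimizer is unique. ∎

## 3. Complements

The proof of the main theorem is complete. This section records some further consequences.

### Remarks

**Warren's cells.** Suppose that the $p_i$ are distinct and $\nu$ is absolutely continuous. For $i\ne j$, the set $E_i\cap E_j$ lies in a hyperplane by (2), so it is $\nu$-null. Hence $\nu_i=\nu|_{E_i}$ and
$$
\beta_N(Z)=\frac1N\sum_i\frac{\nu(E_i\cap Z)}{\nu(E_i)},
$$
which is the formula used in [14]. The $E_i$ are the Laguerre cells of the potential (5).

**Bounded densities.** By convexity, $q(x)-q(x-he)\ge0$. In Step 4 we may therefore replace $f$ by any integrable majorant before changing variables. If $f$ is bounded, take a multiple of the indicator of a cube, for which $\omega(h)=O(h)$. The choice $h=\sqrt{r_N}$ gives
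$$
J(\beta_N)-J(\hat\beta)=O(r_N^{1/2}),\qquad\|\beta_N-\hat\beta\|=O(r_N^{1/4}).
$$

**Some hypothesis on $\mu$ is needed.** Let all $p_i=0$, let $\mu=\delta_0$, and let $\nu$ be uniform on $[0,1]$. The equal split is a Nash allocation and gives $\beta_N=\nu$. But the minimizer of $J$ is proportional to $e^{-y^2/2}\nu$.

### Plans and potentials

Write $\rho_N,\gamma_N,\varphi_N$ for the objects of Section 2, and put
$$
\pi_N=\sum_i\delta_{p_i}\otimes\nu_i,\qquad \pi_N'=\frac1N\sum_i\delta_{p_i}\otimes\frac{\nu_i}{\nu_i(Y)},\qquad \alpha_N=\sum_i\nu_i(Y)\,\delta_{p_i}.
$$

**Corollary 2.** *In Theorem 1, take $Y=\operatorname{supp}\nu$. Then $\hat\beta=\hat\rho\,\nu$, where $\log\hat\rho$ is $D$-Lipschitz. Define $\hat\varphi$ by (5) with $\hat\rho$ in place of $\rho$, and let $\hat\pi=(\mathrm{id},\nabla\hat\varphi)_\#\mu$. Then $(\nabla\hat\varphi)_\#\mu=\hat\beta$. Moreover $\rho_N\to\hat\rho$ and $\varphi_N\to\hat\varphi$ uniformly, and*
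$$
\pi_N'\to\hat\pi,\qquad \pi_N\to\frac{\hat\pi}{\hat\rho(y)},\qquad \alpha_N\to\frac{\mu}{\hat\rho\circ\nabla\hat\varphi}\qquad\text{weakly.}
$$

*Proof.* The functions $\log\rho_N$ are $D$-Lipschitz, and $|\log\rho_N|\le D^2$ because $\int\rho_N\,d\nu=1$. By the Arzelà–Ascoli theorem they form a precompact family in $C(Y)$. By (7), $\gamma_N\to\hat\beta$, so every limit point is the logarithm of a continuous density of $\hat\beta$ with respect to $\nu$. There is only one such density, since $\nu$ has full support. Thus $\log\rho_N\to\log\hat\rho$ uniformly, and (5) gives $\varphi_N\to\hat\varphi$ uniformly.

The nonnegative continuous functions
$$
G_N(x,y)=\varphi_N(x)-x\cdot y+\tfrac12|y|^2+\log\rho_N(y)
$$
therefore converge uniformly to the analogous function $\hat G$. Both $\pi_N'$ and $\rho_N(y)\pi_N$ are concentrated on $\{G_N=0\}$. By (1), both have first marginal $\mu_N$. Their second marginals are $\beta_N$ and $\gamma_N$.

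So every weak limit point of either sequence couples $\mu$ with $\hat\beta$ and is concentrated on $\{\hat G=0\}$. On that set, $y$ is a subgradient of $\hat\varphi$ at $x$. A finite convex function is differentiable almost everywhere and $\mu$ is absolutely continuous, so the limit point is $\hat\pi$. Hence both sequences converge to $\hat\pi$, and $(\nabla\hat\varphi)_\#\mu=\hat\beta$. Dividing by $\rho_N(y)$ gives the limit of $\pi_N$, and projecting to $X$ gives that of $\alpha_N$. ∎

Warren normalizes his potentials by subtracting $\min_i\varphi_N(p_i)$. In his setting $\operatorname{supp}\mu=X$, so these constants converge to $\min_X\hat\varphi$, and the normalized potentials converge too.

### Smoothness

Warren's second result [14, Theorem 1.2] is the smoothness of the limit, which he obtains from interior estimates for a fourth-order equation. The price reduces this to the usual second-order bootstrap for entropy-plus-transport problems (compare [2]). Here, and only here, we use regularity theory, in the following form.

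> **Caffarelli's theorem** ([3]; see [6, §3.2]). Let $\Omega,\Omega'$ be bounded open convex sets. Let each carry a probability density that is bounded, bounded away from zero, and locally $C^{k,a}$, where $k\ge0$ and $0<a<1$. If the gradient of a convex function $w$ pushes the first density to the second, then $w\in C^{k+2,a}_{\rm loc}(\Omega)$.

**Corollary 3.** *Let $X,Y$ be closures of bounded convex domains. Let $\mu,\nu$ have smooth densities that are bounded and bounded away from zero. Then $\hat\rho$ and $\hat\varphi$ are smooth in the interiors of $Y$ and $X$, respectively.*

*Proof.* Each function $\frac12|y|^2+\log\rho_N$ is a maximum of affine functions, so the limit $\psi=\frac12|y|^2+\log\hat\rho$ is convex. If $\hat G(x,y)=0$, then $x$ is a subgradient of $\psi$ at $y$. Since $\hat\beta$ is absolutely continuous, $(\nabla\psi)_\#\hat\beta=\mu$.

If $\hat\rho\in C^{k,a}_{\rm loc}$, Caffarelli's theorem gives $\psi\in C^{k+2,a}_{\rm loc}$, and hence $\hat\rho=e^{\psi-|y|^2/2}\in C^{k+2,a}_{\rm loc}$. By Corollary 2, $\hat\rho$ is positive and Lipschitz on $Y$, so induction shows that it is smooth. Now apply Caffarelli's theorem to $(\nabla\hat\varphi)_\#\mu=\hat\beta$. ∎
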